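\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Fra}{\operatorname{Frac}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ta}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
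\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title[Regularity and Excellence of Tate Algebras]{Regularity and Excellence of Tate Algebras over Strongly Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wear proved that Tate algebras over the extended Robba rings are regular and excellent. We replace these rings by an arbitrary strongly noetherian Tate ring $A$. The Tate algebras over $A$ are regular exactly when its rational localizations are. If $\dim A\leq 2$ and each $A/pA$ is $F$-finite, they are excellent exactly when the \'etale algebras over $A$ are excellent and the \'etale maps between them are regular. This fails in dimension three, and it fails without $F$-finiteness. We also construct a strongly noetherian principal ideal domain $A$ over $\Q_p$ such that $A\ta{T}$ is neither regular nor excellent.
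\end{abstract}

\maketitle

\section{Introduction}

Tate algebras over a nonarchimedean field are regular and excellent. Excellence is a theorem of Kiehl \cite{Kie}, extended to Berkovich spaces by Ducros \cite{Duc}, and it is what makes normalizations and singular loci available in rigid geometry. Huber's theory \cite{Hub} allows any strongly noetherian Tate ring $A$ as a base, so one would like to know when the rings $A\ta{T_1,\dots,T_n}$ have the same two properties. If $A$ has a quasi-excellent noetherian ring of definition, their quasi-excellence follows from a theorem of Gabber \cite{KS}.

The extended Robba rings, from which the Fargues--Fontaine curve is glued, are in general of neither kind. Kedlaya \cite{NP} showed that they are strongly noetherian principal ideal domains. Wear \cite[Sections 8--9]{Wear} then proved, under a rationality condition on the radii, that the Tate algebras over them are regular and excellent. His argument combines a Jacobian criterion with a Nullstellensatz. Kedlaya and Mikami \cite{KM} pointed out an error in the proof of that Nullstellensatz and established a replacement for these rings.

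Here we work over a general base, where no Nullstellensatz of this kind is available. Our first result (Theorem \ref{regular}) is that \emph{all the rings $A\ta{T_1,\dots,T_n}$ are regular if and only if all rational localizations of $A$ are regular}. Call $A$ \emph{stably excellent} if its \'etale algebras are excellent and the \'etale maps between them are regular. Our main result (Theorem \ref{main}) is that \emph{if $\dim A\leq2$ and $A/pA$ is $F$-finite for every prime number $p$, then all the rings $A\ta{T_1,\dots,T_n}$ are excellent if and only if $A$ is stably excellent}. The $F$-finiteness condition is empty when $\Q\subset A$. The extended Robba rings are a one-dimensional special case (Corollary \ref{robba}).

One might hope that regularity and excellence simply pass from $A$ to $A\ta{T}$. We show that they do not, and that none of the three hypotheses of the main result can be dropped. There is a strongly noetherian principal ideal domain $A$ over $\Q_p$ such that $A\ta{T}$ does not have finite normalization (Theorem \ref{pid}). In each characteristic $p$ there is a stably excellent field $K$ such that $K\ta{T}$ is not excellent (Theorem \ref{charp}). Finally, there is a regular, stably excellent $\Q$-algebra $A$ of dimension three such that $A\ta{T}$ is not excellent (Theorem \ref{three}). So two is the exact bound on the dimension.

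The paper is organized as follows. Section 2 collects facts about \'etale maps and derivations. In Section 3 we show that every closed subspace of a relative polydisc has algebraic points \'etale locally on the base, which settles regularity. For excellence we use, as Wear does, the Jacobian method of \cite[Section 40]{Mat1}. The new difficulty is that the derivations $\partial/\partial T_i$ can have too small a rank on a prime ideal. In Section 4 we prove that over a base of dimension at most two such a prime lies, \'etale locally, over a base of smaller dimension. Section 5 concludes by induction. The three examples occupy Sections 6--8.

\section{\'Etale morphisms and derivations}

A \emph{Tate ring} is a complete Huber ring with a topologically nilpotent unit $t$. We norm it using a ring of definition containing $t$, so that $|ta|=|t||a|$. Dimension means Krull dimension. We freely use the open mapping theorem, and its consequence that a small perturbation of a continuous surjection of Banach modules is surjective. Over a noetherian Tate ring $A$, a finite module $M$ has a canonical complete topology in which all submodules are closed, and $M\otimes_Ac_0(A)=c_0(M)$, where $c_0$ denotes null sequences. In particular a nonzero Banach module with an orthonormal basis is faithfully flat. Every maximal ideal of a Tate ring is the support of a rank one point of its adic spectrum.

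\begin{definition}
Let $A$ be a strongly noetherian Tate ring. An \emph{\'etale} $A$-algebra is an algebra $A\ta{T_1,\dots,T_n}/(f_1,\dots,f_n)$ in which $\det(\partial f_i/\partial T_j)$ is a unit. We say that $A$ is \emph{stably excellent} if every \'etale $A$-algebra $A'$ is excellent and every \'etale map $A'\to A''$ is regular, that is, flat with geometrically regular fibers.
\end{definition}

By \cite[1.7.1, 1.7.2]{Hub}, the \'etale $A$-algebras are the coordinate rings of the affinoids \'etale over $\Spa(A,A^\circ)$. They include the rational localizations.

\begin{lemma}\label{etale}
\'Etale maps of strongly noetherian Tate affinoids have the following properties.
\begin{enumerate}
\item They are flat on rings and open on spaces.
\item A rank one point of the source has an open affinoid neighborhood which is finite \'etale over a rational subset of the target.
\item Finite modules satisfy descent along finite jointly surjective families of such maps.
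\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[1.7.6, 1.7.8]{Hub}. By \cite[Lemma 2.2.8]{Hub}, an \'etale map is locally an open immersion followed by a finite \'etale map. Over a rank one point, the points of the fiber of a finite \'etale map are separated by idempotents, which spread to a neighborhood. As finite maps are closed, this gives (2). Part (3) is contained in \cite[Section 2.5]{KL2}; the same factorization reduces it to Kiehl gluing and finite \'etale descent.
\end{proof}

The first part of the next lemma is a variant of \cite[Lemma 2.1]{KM}.

\begin{lemma}\label{dense}
\begin{enumerate}
\item In a noetherian Tate domain, the nonzero nonunits form an open set.
\item If a map from a noetherian ring $R$ to a noetherian Tate ring $R'$ has dense image, then $\dim R'\leq\dim R$.
\item If $A'$ is \'etale over $A$, then $\dim A'\leq\dim A$.
\end{enumerate}
\end{lemma}

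\begin{proof}
(1) If $c\neq0$, there is $\delta>0$ with $|cb|\geq\delta|b|$ for all $b$. The same bound holds for $c'$ near $c$. If such a $c'$ is a unit then $|c'^{-1}|\leq\delta^{-1}$, so $c$ is a unit as soon as $|c-c'|<\delta$.

(2) We induct on $\dim R$, and may assume that $R\subset R'$ are domains. Given a chain of primes $\fq_0\subsetneq\dots\subsetneq\fq_d$ of $R'$ with $d\geq1$, use (1) to choose $a\in R$ which is a nonzero nonunit in $R'/\fq_{d-1}$. Then $a$ lies in a prime of height at least $d$, so $d-1\leq\dim R'/(a)\leq\dim R/(a)\leq\dim R-1$.

(3) For a rational localization, apply (2) to $A[1/g]\to A'$, where $g$ is the denominator. The general case follows from Lemma \ref{etale}(2) and going down.
\end{proof}

\begin{lemma}\label{quot}
\'Etale algebras over a stably excellent ring, and their quotients, are stably excellent.
\end{lemma}

\begin{proof}
It suffices to lift \'etale algebras from $A/I$ to $A$. Lift the equations to $f_1,\dots,f_n\in A\ta{T}$, with Jacobian determinant $J$. For large $N$, the algebra $A\ta{T,U}/(f_1,\dots,f_n,JU-t^N)$ is an \'etale lift.
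\end{proof}

We now turn to commutative algebra. The characteristic of a prime ideal is that of its residue field.

\begin{lemma}\label{crit}
A noetherian ring $R$ is quasi-excellent if each prime $\fp$ satisfies one of the following conditions.
\begin{enumerate}
\item The ring $R/\fp$ is quasi-excellent.
\item The prime $\fp$ has characteristic $0$, and there is $f\notin\fp$ such that $(\widehat{R_\fm}/\fp)[1/f]$ is regular for all maximal ideals $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formal fibers at maximal ideals are geometrically regular, so $R$ is a G-ring by \cite[Theorem 75]{Mat1}. In case (2) the ring $(R/\fp)[1/f]$ is regular by flat descent, and its fraction field is perfect. So $R$ is J-2 by \cite[Theorem 73]{Mat1}.
\end{proof}

Let $\Delta$ be a set of derivations of $R$ with values in $R/\fa$, for an ideal $\fa$ contained in the prime $\fp$. We write $\rk_\Delta\fp$ for the rank of the matrix $(Dg)_{D\in\Delta,\,g\in\fp}$ over the residue field of $\fp$.

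\begin{lemma}\label{jac}
Let $R$ be noetherian, $\fp$ a prime, and $\Delta$ a set of derivations $R\to R/\fp$. Consider noetherian $R$-algebras $R'$ to which these extend as derivations $R'\to R'/\fp R'$.
\begin{enumerate}
\item If $R_\fp$ is regular and $\rk_\Delta\fp\geq\hgt\fp$, there is $f\notin\fp$ such that $(R'/\fp R')[1/f]$ is regular for every such $R'$ which is a regular ring.
\item If $R'$ is flat over $R$, $\fp$ has characteristic $0$, and $\fp'$ is minimal over $\fp R'$, then $\hgt\fp'=\hgt\fp$ and $\rk_\Delta\fp'=\rk_\Delta\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $r=\hgt\fp$, and choose $g_1,\dots,g_r\in\fp$ and $D_1,\dots,D_r\in\Delta$ with $\det(D_ig_j)\neq0$. The $g_j$ generate $\fp R_\fp$. Choose $f$ so that they generate $\fp R[1/f]$ and the determinant is a unit in $(R/\fp)[1/f]$. At a prime of $R'[1/f]$ containing $\fp$, the $g_j$ are independent in the cotangent space, so the quotient by them is regular.

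(2) The heights agree by flatness, and clearly $\rk_\Delta\fp'\geq\rk_\Delta\fp$. For the converse we may take $\Delta$ finite. An $(R/\fp)$-linear combination of elements of $\Delta$ which kills $\fp$ induces a derivation of $R'/\fp R'$. Derivations preserve minimal primes of characteristic $0$ \cite{Sei}, so this combination kills $\fp'$ modulo $\fp'$.
\end{proof}

The argument for (1) also shows that an \'etale algebra $A\ta{T}/(f_1,\dots,f_n)$ is regular at every prime at which $A\ta{T}$ is regular.

\section{Algebraic points and regularity}

In this section we compare completed local rings of Tate algebras with those of polynomial rings. The idea of first localizing the base comes from \cite[Lemma 2.2]{KM}. We will need it at points of higher rank, and this is why we use \'etale neighborhoods.

\begin{hypothesis}\label{hyp}
Let $A$ be a strongly noetherian Tate ring, $P=A\ta{T_1,\dots,T_n}$, and $x\in\Spa(A,A^\circ)$. Let $C$ be a completed algebraic closure of the residue field of $x$, and $C^+\subset C$ the valuation ring of an extension of $x$.
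\end{hypothesis}

A \emph{neighborhood} $A'$ is an affinoid $\Spa(A',A'^+)$ \'etale over $\Spa(A,A^\circ)$, together with a lift of the map from $\Spa(C,C^+)$. The neighborhoods form a filtered system, and the union of their images in $C$ is dense. An element of $A'$ with image in $C^+$ lies in $A''^+$ for some smaller neighborhood $A''$. We write $P'=A'\ta{T}$ and $\fp'=\ker(A'\to C)$. The lemmas below apply to ideals of $P'$ as well as of $P$.

A \emph{zero} of an ideal will always mean a zero $\sigma\in(C^+)^n$. We write $\fq'\subset P'$ for the kernel of evaluation at $\sigma$. We call $\sigma$ \emph{algebraic over $A'$} if each $\sigma_i$ is a root of a monic polynomial $h_i$ over $A'^\circ$. In that case Weierstrass division shows that $P'$ and $A'[T]$ agree modulo all powers of $(h_1(T_1),\dots,h_n(T_n))$. Thus $\widehat{P'_{\fq'}}$ is the completion of $A'[T]$ at a closed point of the fiber over $\fp'$.

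\begin{lemma}\label{zero}
If the closed subspace of the relative polydisc defined by $I\subset P$ has a point over $x$, then $I$ has a zero.
\end{lemma}

\begin{proof}
This is the usual construction of a quasi-section; compare \cite[Lemma 9.5]{Sch}. Let $R$ be the image of $C^+\ta{T}$ in $C\ta{T}/I$. It is flat over $C^+$, and by hypothesis its closed fiber is nonempty. The $t$-saturated ideals of $C^+\ta{T}$ are finitely generated \cite[Chapter 0, Theorem 9.2.1]{FK}, so $R/(t^N)$ is finitely presented over $C^+/(t^N)$.

Choose a closed Cohen--Macaulay point of the closed fiber, and lift a system of parameters there to $y_1,\dots,y_d\in R$. Let $R_N$ be the local ring of $R/(t^N,y_1,\dots,y_d)$ at this point. It is flat over $C^+/(t^N)$ by \cite[11.3.8]{EGA}, and finite by \cite[18.5.11]{EGA} since $C^+$ is henselian. So $\varprojlim R_N$ is a nonzero finite free $C^+$-algebra. It maps to $C^+$ because $C$ is algebraically closed, and the images of the $T_i$ form a zero.
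\end{proof}

\begin{lemma}\label{isolated}
Let $\sigma$ be an isolated zero of $I\subset P$. There is a neighborhood $A'$ over which $\sigma$ is algebraic, and a direct factor $W$ of $P'/IP'$, finite over $A'$, such that $W\otimes_{A'}C$ is a local ring supported at $\sigma$.
\end{lemma}

\begin{proof}
Choose $N\geq1$ so that $\sigma$ is the only zero in $\sigma+t^N(C^\circ)^n$. Choose $A'$ and $a\in(A'^+)^n$ with $\sigma-a\in t^{N+2}(C^\circ)^n$. The substitution $T=a+t^NU$ makes $A'\ta{U}$ a rational localization of $P'$. By the Nullstellensatz over $C$, for some $m$ the ideal $IC\ta{U}$ meets each of the open sets $U_i^m+t^2C^\circ\ta{U}$. After shrinking $A'$, we therefore find elements $U_i^m-t\psi_i$ of $IA'\ta{U}$ such that the coefficients of the $\psi_i$ map to $C^+$. These coefficients tend to $0$, so after shrinking again they lie in one ring of definition $A'_0$.

By successive approximation, $A'_0\ta{U}/(U_i^m-t\psi_i)_i$ is spanned over $A_0'$ by finitely many monomials. So $\sigma$ is algebraic, $W=A'\ta{U}/I$ is finite over $A'$, and $P'/IP'\to W$ is surjective. This map is also flat, so $W$ is a direct factor. Finally $W\otimes_{A'}C=C\ta{U}/I$.
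\end{proof}

\begin{lemma}\label{alg}
An ideal $I\subset P$ which has a zero has one that is algebraic over some neighborhood.
\end{lemma}

\begin{proof}
Among the neighborhoods $A'$ and the ideals $I'\supset IP'$ having a zero, choose one with $I'C\ta{T}$ maximal, and let $\sigma$ be a zero of $I'$. By Lemma \ref{isolated} it suffices to show that $\sigma$ is isolated. If not, $C\ta{(T-\sigma)/t}/I'$ has an integral component of positive dimension through $\sigma$, on which some $T_i-\sigma_i$ is a nonzero nonunit. By Lemma \ref{dense}(1), $T_i-a$ is a nonunit on this component for some $a\neq\sigma_i$ coming from a smaller neighborhood. Then $I'+(T_i-a)$ has a zero but does not vanish at $\sigma$, contradicting maximality.
\end{proof}

\begin{theorem}\label{regular}
Let $A$ be a strongly noetherian Tate ring.
\begin{enumerate}
\item The rings $A\ta{T_1,\dots,T_n}$ are regular for all $n$ if and only if every rational localization of $A$ is regular.
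\item If $A$ is stably excellent, then $A\to\widehat{P_\fm}$ is regular for every maximal ideal $\fm$ of $P=A\ta{T_1,\dots,T_n}$. In particular $A\to P$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
The necessity in (1) was noted after Lemma \ref{jac}. Given $\fm$, let $x$ be the image of a point with support $\fm$. By Lemmas \ref{zero} and \ref{alg}, $\fm$ has a zero which is algebraic over some $A'$. We get a faithfully flat map $\widehat{P_\fm}\to\widehat{P'_{\fq'}}$ whose target is a completed local ring of $A'[T]$.

If the rational localizations of $A$ are regular, so is $A'$ by Lemma \ref{etale}(2). The target is then regular, hence so is $P_\fm$. In (2), the maps $A\to A'\to A'[T]\to\widehat{P'_{\fq'}}$ are regular, so $A\to\widehat{P_\fm}$ is regular by flat descent.
\end{proof}

\section{Degenerate primes}

We now study the primes to which the Jacobian criterion does not apply. We begin with formal power series, where the bound on the dimension first appears.

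\begin{definition}
A prime of $A\ta{T_1,\dots,T_n}$ or of $A[[T_1,\dots,T_n]]$ is \emph{degenerate} if it has characteristic $0$ and its rank with respect to the $\partial/\partial T_i$ is less than its height. A prime is \emph{thin} if its contraction to $A$ is not a minimal prime.
\end{definition}

\begin{remark}\label{taylor}
In both rings the divided derivatives satisfy $g(0)=\sum_\alpha(-T)^\alpha\partial^{[\alpha]}g$. Applying this to each $\partial^{[\beta]}g$, we see that a closed ideal stable under all $\partial^{[\alpha]}$ contains the coefficients of each of its elements.
\end{remark}

\begin{lemma}\label{formal}
Let $D$ be a complete noetherian local ring of dimension at most $2$. Every degenerate prime $\fQ$ of $D[[T_1,\dots,T_n]]$ is thin.
\end{lemma}

\begin{proof}
Suppose that $\fQ\cap D$ is minimal. Dividing by it changes neither the height nor the rank of $\fQ$, so we may assume that $D$ is a subring of $R=D[[T]]/\fQ$. Put $s=\dim D$, $m=\dim R$ and $\delta=\dim R/\fm_DR$. Let $\Omega$ be the vector space over $\Fra R$ with generators $dT_i$ and relations $dg=0$ for $g\in\fQ$. As $\hgt\fQ=n+s-m$, degeneracy says that $\dim\Omega>m-s$.

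Lifting a system of parameters of $R/\fm_DR$ gives a finite map $D[[Y_1,\dots,Y_\delta]]\to R$. Since the characteristic is $0$, the $dY_i$ span $\Omega$, so $\delta\geq\dim\Omega>m-s$. This rules out $s=0$. Hence $\delta\leq m-1$, which forces $s=2$ and $\dim\Omega=\delta=m-1$.

The kernel of $D[[Y]]\to R$ is then nonzero, by comparing dimensions. It is stable under the $\partial/\partial Y_i$ because the $dY_i$ are independent. Being a prime of characteristic $0$, it is stable under the divided derivatives. By Remark \ref{taylor} it contains a nonzero element of $D$, a contradiction.
\end{proof}

The next proposition makes this statement converge. We will cut the prime down to a curve, which is finite over a neighborhood and so has an analytic image.

\begin{prop}\label{thin}
In Hypothesis \ref{hyp}, assume that $\dim A\leq2$, and let $\fP_0\subset P$ be degenerate. There is a neighborhood $A'$ such that every minimal prime of $\fP_0P'$ which has a zero is thin.
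\end{prop}

\begin{proof}
Call the minimal primes of $\fP_0P'$ the \emph{components} over $A'$. By going down, a component over a smaller neighborhood lies above a component over $A'$, and it is thin if the latter is. Let $I'$ be the intersection of the components over $A'$ which are not thin. The ideals $I'C\ta{T}$ increase as $A'$ shrinks, so they are eventually constant. We want this limiting ideal to have no zero. By Lemma \ref{alg}, it is enough to fix an algebraic point $\sigma$ and find a neighborhood over which every component vanishing at $\sigma$ is thin.

The number $s=\dim A'_{\fp'}$ can only grow as $A'$ shrinks, and it is at most $2$ by Lemma \ref{dense}(3). We restrict to neighborhoods where it is maximal and $\sigma$ is algebraic. All the rings $P'_{\fq'}$ then have dimension $s+n$, so the flat transition maps between them have closed fibers of dimension $0$.

For each $A'$, choose a finite free local $\widehat{A'_{\fp'}}$-algebra $D$ whose residue field is that of $\fq'$, and lift $\sigma$ to $\tau\in D^n$. The map $P'_{\fq'}\to D[[T-\tau]]$ is faithfully flat, has closed fiber of dimension $0$, and respects the $\partial/\partial T_i$. Lemmas \ref{jac}(2) and \ref{formal} show that
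\begin{equation}\label{star}
\text{every prime of }D[[T-\tau]]\text{ containing }\fP_0\text{ is thin.}
\end{equation}

Let $\fP\subset\fq'$ be a component and put $m=m(\fP)=\dim P'_{\fq'}/\fP$. Over a smaller neighborhood $A''$, each component $\fP''\subset\fq''$ above $\fP$ has $m(\fP'')\leq m$. By induction on $m$, it suffices to find $A''$ such that those with $m(\fP'')=m$ are thin. By \eqref{star} we have $s\geq1$, so $\fP$ is already thin if it contains $\fp'$. Otherwise we can choose $y_1,\dots,y_{m-1}\in\fq'$ such that, with $J=\fP+(y_1,\dots,y_{m-1})$, the prime $\fq'$ is minimal over $J+\fp'P'$. As $\fq'$ has only finitely many zeros, $\sigma$ is an isolated zero of $J$.

Apply Lemma \ref{isolated} to $J$ to get $A''$ and $W$, and let $D$ now be attached to $A''$. The finite $D$-algebra $W\otimes_{A''}D$ is local, so it equals $D[[T-\tau]]/J$. Put $\fg=\ker(A''\to W)$. By flatness $\fg D$ is the kernel of $D\to W\otimes_{A''}D$. By lying over and \eqref{star}, no minimal prime of $D$ contains $\fg$. Hence no minimal prime of $A''$ contained in $\fp''$ does, and it remains to show that $\fg\subset\fP''$ when $m(\fP'')=m$.

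Choose a minimal prime $\fQ$ of $\fP''D[[T-\tau]]$ with quotient of dimension $m$. Choose a prime $\fR\supset\fQ+(y_1,\dots,y_{m-1})$ with quotient of dimension $1$. Since $\fR\supset J$, this last quotient is finite over $D/\fg D$. So $\fR\cap D$ contains $\fg$ and is not maximal. It contains $\fQ\cap D$, which is not minimal by \eqref{star}. As $\dim D\leq2$ these two primes are equal, and $\fg\subset\fQ\cap P''=\fP''$.
\end{proof}

\section{Excellence}

We first check that stable excellence is necessary, in any dimension and characteristic.

\begin{prop}\label{necessary}
If all Tate algebras over a Tate ring $A$ are excellent, then every $A$-algebra topologically of finite type is stably excellent.
\end{prop}

\begin{proof}
The hypothesis passes to algebras topologically of finite type. So we need only show that an \'etale map $A\to A'=P/(f_1,\dots,f_n)$ has geometrically regular fibers. Replacing $A$ by a finite $A$-algebra, it suffices to show that the generic fiber is regular when $A$ is a domain.

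Let $J\neq0$ be the radical ideal defining the singular locus of the excellent domain $P$. The map $P\to P[[Y_1,\dots,Y_n]]$ is regular, so $J[[Y]]$ is the radical ideal defining the singular locus of $P[[Y]]$. It is therefore preserved by the automorphism $T\mapsto T+Y$, which means that $J$ is stable under the divided derivatives. By Remark \ref{taylor}, $J$ contains a nonzero $h\in A$. Then $P[1/h]$ is regular, and hence so is $A'[1/h]$.
\end{proof}

Recall that a ring of characteristic $p$ is $F$-finite if it is a finite module over its subring of $p$th powers.

\begin{theorem}\label{main}
Let $A$ be a strongly noetherian Tate ring of dimension at most $2$ such that $A/pA$ is $F$-finite for every prime number $p$. Then the following are equivalent.
\begin{enumerate}
\item The ring $A$ is stably excellent.
\item The ring $A\ta{T_1,\dots,T_n}$ is excellent for every $n$.
\item Every $A$-algebra topologically of finite type is stably excellent.
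\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{necessary}, we need only prove that (1) implies (2). We induct on $\dim A$, and check the condition of Lemma \ref{crit} for each prime $\fP$ of $P=A\ta{T_1,\dots,T_n}$.

Suppose that $\fP$ has characteristic $p$. Choose finitely many generators $e_i$ of $A/pA$ over its $p$th powers. The map $(a_i)\mapsto\sum a_i^pe_i$ is open, so $P/pP$ is generated over its $p$th powers by the $e_iT^\alpha$ with all $\alpha_j<p$. It is therefore excellent by Kunz's theorem \cite[Theorem 2.5]{Kun}. This also shows that the $F$-finiteness hypothesis passes to algebras topologically of finite type.

Now let $\fP$ have characteristic $0$. By Lemma \ref{quot} we may assume that $A$ is a domain and $\fP\cap A=0$. Choose $h\neq0$ with $A[1/h]$ regular. By Theorem \ref{regular}(2), $P_\fP$ and all the rings $\widehat{P_\fm}[1/h]$ are regular. If $\fP$ is not degenerate, Lemma \ref{jac}(1) gives the required element.

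Suppose that $\fP$ is degenerate. Put $B=P/\fP$, and let $Z$ be the corresponding closed subspace of the relative polydisc. Given $z\in Z$ over $x$, choose $A'$ as in Proposition \ref{thin}. Lift $z$ to a point $z'$ of the base change of $Z$ to $A'$, lying over the chosen lift of $x$. Each component through $z'$ has a zero by Lemma \ref{zero}, so it is thin. The product $\fg$ of the contractions of these components to $A'$ thus satisfies $\dim A'/\fg<\dim A'\leq\dim A$. Some power $\fg^N$ vanishes on a Zariski neighborhood of $z'$, hence on a rational one. The coordinate ring of the latter is topologically of finite type over $A'/\fg^N$, so it is stably excellent by Lemma \ref{quot} and induction.

As $Z$ is quasi-compact and \'etale maps are open, we obtain a finite \'etale covering of $Z$ by affinoids whose rings $B_i$ are stably excellent. Let $J_i\subset B_i$ be the radical ideal defining the singular locus. The maps from $B_i$ and $B_j$ to $B_i\widehat\otimes_BB_j$ are regular, so $J_i$ and $J_j$ generate the same ideal there. By Lemma \ref{etale}(3) there is an ideal $J\subset B$ with $JB_i=J_i$ for all $i$. It is nonzero, since a nonzero reduced noetherian ring has a regular point. Choose $0\neq f\in J$. Each maximal ideal $\fm$ of $B$ lies under a prime $\fn$ of some $B_i$. Since $B_i$ is excellent, $\widehat{(B_i)_\fn}[1/f]$ is regular, and by flat descent so is $\widehat{B_\fm}[1/f]$. This proves that $P$ is quasi-excellent.

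To see that $P$ is universally catenary, we may again take $A$ to be a domain. As $A$ is excellent of dimension at most $2$, its normalization $\widetilde A$ is a finite Cohen--Macaulay $A$-module with full support. Since $A\to P$ is regular, $\widetilde A\otimes_AP$ is such a module over $P$. We conclude by \cite[Tag 00NM]{Sta}.
\end{proof}

In dimension one the hypothesis is easy to check.

\begin{corollary}\label{curve}
Let $A$ be as in Theorem \ref{main}, with $\dim A\leq1$. Suppose that its rational localizations are regular, and that the quotient of any \'etale $A$-algebra by a maximal ideal is a nonarchimedean field. Then all Tate algebras over $A$ are regular and excellent.
\end{corollary}

\begin{proof}
Regularity is Theorem \ref{regular}. We may take $A$ to be a domain, and by Kunz's theorem we may assume that it has characteristic $0$. Its \'etale algebras are then finite products of Dedekind domains and fields of characteristic $0$, so they are excellent. An \'etale map between them has regular generic fibers of characteristic $0$ and finite \'etale closed fibers. So $A$ is stably excellent.
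\end{proof}

We recover the theorem of \cite{Wear}. Let $L$ be a perfect nonarchimedean field containing $\F_q$, and $E$ a complete discretely valued field with residue field $\F_q$ and uniformizer $\varpi$.

\begin{corollary}\label{robba}
Let $A$ be one of the rings $A^r_{L,E}$ or $B^I_{L,E}$ of \cite{NP}, with $r>0$ and $I\subset(0,\infty)$ any compact interval. Every $A$-algebra topologically of finite type is excellent. The Tate algebras over $A$, and the \'etale algebras over those, are regular.
\end{corollary}

\begin{proof}
The ring $A$ is a strongly noetherian principal ideal domain by \cite{NP}. If $E$ has characteristic $0$, then $A/pA$ is zero or artinian with residue field $L$. If not, $A$ is spanned over its $p$th powers by $1,\varpi,\dots,\varpi^{p-1}$. By \cite[Corollary 2.7 and Section 3]{KM}, a maximal ideal of an \'etale algebra $A'$ lies over a maximal ideal $\fm$ of $A$, and $A/\fm$ is a nonarchimedean field. So $A'/\fm A'$ is finite \'etale over $A/\fm$. Hence $A'$ is regular and Corollary \ref{curve} applies.
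\end{proof}

\begin{remark}
Corollary \ref{curve} also applies to $A=R[1/p]$ for any $p$-adically complete regular domain $R$ of characteristic $0$ and dimension two, whether or not $R$ is excellent. Indeed, a rational localization is $\widehat{R_1}[1/p]$, where $R_1$ is of finite type over $R$ and $R_1[1/p]$ is a localization of $R$. The completion of $\widehat{R_1}$ at a maximal ideal is a completed local ring of one of the excellent rings $R_1\otimes_R\widehat{R_\fp}$, so it is regular after inverting $p$. The condition on residue fields holds because a Tate field with a noetherian ring of definition is a complete discretely valued field.
\end{remark}

\section{A principal ideal domain with a singular Tate algebra}

We now show that regularity and excellence of $A$ itself are not enough. Our ring will be the preimage of a submodule under a derivation. This way of producing analytically ramified rings is due to Ferrand and Raynaud \cite{FR} and was developed by Olberding \cite{Olb}. We choose the module so that the ramification is invisible until a variable is adjoined.

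Let $E$ be any complete discretely valued field, with valuation ring $\fo$ and uniformizer $t$. Take a family of variables $u_j$ of cardinality $\max(\aleph_0,\#(\fo/t))$, and put $k=(\fo/t)(u_j)_j$. Let $S_0$ be the $t$-adic completion of the localization of $\fo[x,(u_j)_j]$ at the prime $(t,x)$. Then $S_0/(t)=k[x]_{(x)}$, so $S_0$ is a regular local ring of dimension two, and $S=S_0[1/t]$ is a strongly noetherian principal ideal domain.

Let $N_0$ be the cokernel of the endomorphism
\[
\rho\colon c_0(S_0)\to c_0(S_0),\qquad \rho(e_i)=x^{2i+1}e_i-te_{i+1}\quad(i\geq0).
\]
As $\rho$ is injective modulo $t$, the module $N_0$ is complete and has no $t$-torsion. Put $N=N_0[1/t]$. The map $S\to N$, $s\mapsto se_0$, has dense image because $e_i=x^{i^2}t^{-i}e_0$ in $N$. There are as many $u_j$ as elements of $N_0/tN_0$, so there is an $\fo[x]$-linear derivation $\partial\colon S_0\to N_0$ which is surjective modulo $t$, hence surjective.

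Fix $n\geq0$, put $P=S\ta{T_1,\dots,T_n}$ and $M=N\ta{T_1,\dots,T_n}$, and extend $\partial$ coefficientwise to a continuous surjection $P\to M$.

\begin{lemma}\label{module}
The $P$-module $M$ is flat. Let $\fp$ be a prime of $P$ and let $R$ be the image of $S_0\ta{T}$ in $P/\fp$. If $x\in R^\times$, then $\fp M=M$. Otherwise $P/\fp\to M/\fp M$ is injective.
\end{lemma}

\begin{proof}
The kernel and cokernel of $\rho$ on $c_0(P/\fp)$ are $\Tor_1^P(P/\fp,M)$ and $M/\fp M$. We have $\rho(a)_i=x^{2i+1}a_i-ta_{i-1}$ with $a_{-1}=0$. This map is injective whether or not $x\in\fp$, so $M$ is flat. If $x\in R^\times$, it is bijective by a geometric series.

Suppose that $x\notin R^\times$ and $be_0=\rho(a)$ with $b\neq0$. Then $t^ib=x^{(i+1)^2}a_i$ for all $i$, so $x\neq0$ in $R$. Take a discrete valuation $v$ which is nonnegative on $R$ and positive on $x$. Since $a_i\in R$ for large $i$, we get $iv(t)+v(b)\geq(i+1)^2v(x)$, which is absurd.
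\end{proof}

In particular we can view $P$ as a dense submodule of $M$. Put $B=\{b\in P:\partial b\in P\}$, a Tate ring for the norm $\max(|b|,|\partial b|)$, where both norms are taken in $P$. Let $A$ be this ring for $n=0$. Then $B=A\ta{T_1,\dots,T_n}$.

\begin{theorem}\label{pid}
The Banach $E$-algebra $A$ is a strongly noetherian principal ideal domain, so it is regular, and it is excellent if $E$ has characteristic $0$. The normalization of the domain $A\ta{T}$ is not finite over it. In particular $A\ta{T}$ is neither regular nor excellent.
\end{theorem}

\begin{proof}
Put $Q=M/P$. The induced map $\bar\partial\colon P\to Q$ is $B$-linear and surjective with kernel $B$. By density, every element of $Q$ has arbitrarily small representatives in $M$. We first claim that for an ideal $\fa$ of $P$,
\begin{equation}\label{onto}
\fa M=M\quad\Longrightarrow\quad\bar\partial(\fa)=Q,\text{ that is, }B+\fa=P.
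\end{equation}
Take generators $a_i$ of $\fa$ and small representatives $\nu_i$ of $\bar\partial a_i$. The map $(\lambda_i)\mapsto\sum(a_i\partial\lambda_i+\lambda_i\nu_i)$ is a small perturbation of a surjection of $E$-Banach spaces onto $M$, so it is surjective. Modulo $P$ it equals $\bar\partial(\sum a_i\lambda_i)$, which proves \eqref{onto}.

Let $f\in B^r$, and write $fB$ and $fP$ for the ideals generated by its entries. Let $\Sigma\subset P^r$ be the module of relations, and put $Y=\ker(f\colon Q^r\to Q)$. Since $M$ is flat,
\[
H:=Y/\Sigma Q=\Tor_1^P(P/fP,Q)=\ker(P/fP\to M/fM).
\]
If $\fp$ is an associated prime of $H$, flatness shows that $P/\fp\to M/\fp M$ is zero, so $\fp M=M$ by Lemma \ref{module}. Hence the annihilator $\fa$ of $H$ satisfies $\fa M=M$. By \eqref{onto}, $H$ is a noetherian $B$-module.

Next we show that $\bar\partial(\fa\Sigma)=\Sigma Q$. We have $\bar\partial\Sigma\subset Y$ by $B$-linearity, so the Leibniz rule gives $\bar\partial(\fa\Sigma)\subset\fa Y+\Sigma Q=\Sigma Q$. Moreover $\Sigma Q=\fa\Sigma Q$. So if the $\sigma_j$ generate $\fa\Sigma$, we can write $\bar\partial\sigma_j=\sum_l\sigma_l\bar\nu_{lj}$ with small $\nu_{lj}\in M$. Then
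\[
\partial\Big(\sum_j\lambda_j\sigma_j\Big)\equiv\sum_l\sigma_l\Big(\partial\lambda_l+\sum_j\lambda_j\nu_{lj}\Big)\pmod{P^r}.
\]
The map $(\lambda_j)_j\mapsto(\partial\lambda_l+\sum_j\lambda_j\nu_{lj})_l$ is again a small perturbation of a surjection, and the equality follows.

Now $\{q\in P^r:f\cdot q\in B\}=\bar\partial^{-1}(Y)$. This $B$-module maps to $H$ with kernel $B^r+\fa\Sigma$, and $f$ carries that kernel into $fB$. So $(fP\cap B)/fB$ is a subquotient of $H$, hence noetherian. Any ideal $I$ of $B$ lies between $fB$ and $fP\cap B$ when the entries of $f$ are elements of $I$ generating $IP$. Thus $B$ is noetherian, and $A$ is strongly noetherian.

For $n=0$ the element $x$ is never a unit in $R$, since $S_0$ is local. So $H=0$ and $fS\cap A=fA$ for all $f$. As $\partial$ is open and $S$ is dense in $N$, the ring $A$ is dense in $S$. A nonzero ideal $I$ of $A$ is therefore dense in the principal ideal $IS$, whose generators form an open subset. If $g\in I$ is such a generator, then $I\subset gS\cap A=gA$. So $A$ is a principal ideal domain.

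Finally take $n=1$ and $y=xT-1$. This is a nonunit of $P$ with $\partial y=0$, and $yM=M$ by Lemma \ref{module}. Given $j\geq1$, choose $\nu\in M$ with $y^j\nu=1$. By \eqref{onto} there is $h\in y^jP$ with $\partial h\in\nu+P$. Both $h^2$ and $y^jh$ lie in $B$, so $h$ lies in the normalization of $B$. If $b$ and $bh$ both lie in $B$, then $b\nu\in P$, so $b\in y^jP$. The conductor of the normalization is thus contained in $\bigcap_jy^jP=0$.
\end{proof}

\section{Weighted extensions of scalars}

The remaining two examples use Banach rings which are not uniform. For earlier examples of such fields, see \cite[Section 8.3]{FGK} and \cite{BF}. In this section we build a supply of such rings and show that they are strongly noetherian.

\begin{hypothesis}\label{weights}
Let $\ell$ be a prime number and $k_0$ a field. Let $k_m=k_0(\theta_1,\dots,\theta_m)$, where $\theta_n^\ell=u_n\in k_0$ and $[k_m:k_0]=\ell^m$, and put $k_\infty=\bigcup k_m$. For $m\leq\infty$ put $E_m=k_m((t))$. Let $S$ be a classical $E_0$-affinoid algebra with a residue norm, and put $S_m=S\widehat\otimes_{E_0}E_m$. Let $\gamma=(\gamma_n)_{n\geq1}$ be a sequence of units of $S$ of norm at most $1$.
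\end{hypothesis}

The monomials $\theta^\nu$, with $0\leq\nu_n<\ell$ and almost all $\nu_n=0$, form an orthonormal basis of $S_\infty$ over $S$. We define
\[
S_\gamma=\Big\{\sum_\nu c_\nu(\gamma\theta)^\nu:c_\nu\in S,\ c_\nu\to0\Big\}\subset S_\infty.
\]
For finite $m$, each $g\in S_\gamma$ also has a unique expansion $\sum c_\nu(\gamma\theta)^\nu$ with $c_\nu\in S_m$ and $\nu$ supported on $n>m$. We call these $c_\nu$ its \emph{coefficients at level $m$} and put $\|g\|_m=\max|c_\nu|$. These are equivalent Banach algebra norms on $S_\gamma$. They decrease with $m$, and for fixed $g$ we have $\|g\|_m=|g|$ for large $m$, where $|g|$ is the norm in $S_\infty$. Note that $S_\gamma\ta{T}=(S\ta{T})_\gamma$. Multiplying the $\gamma_n$ by units of the unit ball of $S$ changes neither the ring nor the norms.

\begin{prop}\label{flat}
Suppose that either (i) all $\gamma_n$ lie in $E_0$, or (ii) all $\gamma_n$ are equal to one element $z$. Then $S_\gamma\to S_\infty$ is faithfully flat. Consequently $S_\gamma$ is strongly noetherian.
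\end{prop}

\begin{proof}
Let $f\in S_\gamma^r$ and put $I=fS_\infty$. We will prove the following estimate.
\begin{quote}
(U) There is a constant $c$ such that, for all large $m$, each $g\in I\cap S_\gamma$ can be written $f\cdot q$ with $q\in S_\gamma^r$ and $\|q\|_m\leq c\|g\|_m$.
\end{quote}
This suffices. Given a relation $\sigma\in S_\infty^r$ among the entries of $f$, choose $\sigma'\in S_\gamma^r$ close to it. Apply (U) to $g=f\cdot\sigma'$, with $m$ so large that $\|g\|_m=|g|$. Then $\sigma'-q$ is a relation over $S_\gamma$ close to $\sigma$. So the relations over $S_\gamma$ generate a dense submodule of the relations over $S_\infty$, hence all of them, and the map is flat. It is faithfully flat because (U) gives $I\cap S_\gamma=fS_\gamma$.

The property (U) depends only on the ideal $fS_\gamma$, which is dense in $I$. So we may assume that $|f|\leq1$ and that the reduction $\bar f$ modulo $t$ generates the reduction $\bar I$ of the unit ball of $I$. Then each $g\in I$ is $f\cdot q$ with $q\in S_\infty^r$ and $|q|\leq|g|$. Given $\epsilon>0$, for all large $m$ there is $f'\in S_m^r$ with $\|f-f'\|_m\leq\epsilon$.

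In case (i), take $\epsilon=|t|$. Choose a $k_m$-linear complement $\bar V$ of $\bar f\bar S_m$ in the reduction $\bar S_m$ of the unit ball. Let $V\subset S_m$ be the closed $E_m$-span of lifts of a basis of $\bar V$. Dividing each coefficient at level $m$ by $f'$ modulo $t$, we write any $g\in S_\gamma$ as $f\cdot q+b+g'$, where $b$ has coefficients in $V$, $\|q\|_m,\|b\|_m\leq\|g\|_m$, and $\|g'\|_m\leq|t|\|g\|_m$. By iterating we can take $g'=0$. As the $\gamma_n$ are scalars, $b$ lies in $V\widehat\otimes_{E_m}E_\infty$. This space meets $I$ trivially, because its reduction $\bar V\otimes k_\infty$ meets $\bar I$ trivially. So $b=0$ when $g\in I$, which proves (U).

In case (ii), we reduce to finitely many rational subsets on which $|z|$ is constant. For a finite $S_\infty$-module $M$, there are finitely many $\rho_j\in|t|^\Q$ such that $M$ is a closed submodule of the product of its restrictions $M_j$ to the subsets $|z|=\rho_j$. Indeed, if $M=S_\infty/\fp$ with $\fp$ prime, its norm is equivalent to the spectral norm \cite[Theorem 6.2.4/1]{BGR}, and we take the values of $|z|$ on the finite Shilov boundary. The general case follows by filtering $M$, as restriction is exact and maps of finite modules are strict.

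Choose such $\rho_j$ for $M=S_\infty/I$. Adjoining a root of $t$ is harmless for (U), so we may assume that $\rho_j=|\lambda_j|$ with $\lambda_j\in E_0$; we then normalize $f$ as above. Case (i) applies to each ring $S^{(j)}=S\ta{z/\lambda_j,\lambda_j/z}$. Let $c_1\geq1$ be a constant valid in (U) for all of them.

Let $g\in I\cap S_\gamma$ have $\|g\|_m\leq1$ and coefficients $g_\nu$ at level $m$. Write $g=f\cdot q_j$ in $S^{(j)}_\gamma$ with $\|q_j\|_m\leq c_1$. Then $\|g-f'\cdot q_j\|_m\leq c_1\epsilon$. Comparing coefficients, we see that the class of $g_\nu$ in $M_j$ has norm at most $c_1\epsilon$. So its class in $M$ has norm at most $c_2\epsilon$, with $c_2\geq1$ independent of $m$ and $\epsilon$. Fix $\epsilon$ with $c_2\epsilon\leq|t|$. We get $q_\nu\in S_\infty^r$ with $|q_\nu|\leq1$ and $|g_\nu-f'\cdot q_\nu|\leq|t|$, and we can take almost all $q_\nu$ to be $0$. Applying an $S_m$-linear projection $S_\infty\to S_m$ of norm $1$, we may assume that $q_\nu\in S_m^r$. Then $q=\sum q_\nu(\gamma\theta)^\nu$ satisfies $\|q\|_m\leq1$ and $\|g-f\cdot q\|_m\leq|t|$. Iterating proves (U).
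\end{proof}

\begin{definition}\label{K}
Let $K=(E_0)_\gamma$, with $\gamma_n=t^n$.
\end{definition}

By Proposition \ref{flat}, $K$ is a strongly noetherian field whose Tate algebras are regular. An element $a\in K$ with $|a|\leq1$ is power-bounded, as $\|a\|_m\leq1$ for large $m$. So $\Spa(K,K^\circ)$ is a single point of rank one. By Lemma \ref{etale}(2), every \'etale $K$-algebra is finite \'etale.

\begin{theorem}\label{charp}
Take $\ell=p$ and $k_0=\F_p(u_1,u_2,\dots)$. Then the field $K$ is stably excellent, but $K\ta{T}$ is not excellent.
\end{theorem}

\begin{proof}
The first claim follows from the preceding paragraph. For the second we adapt the classical example of a nonexcellent discrete valuation ring. The series $g=\sum t^n\theta_nT^n\in K[[T]]$ is not in $K\ta{T}$, since $\|t^n\theta_n\|_0=1$. But $g^p=\sum t^{np}u_nT^{np}$ is. As $K\ta{T}$ is normal, $g$ is not in its fraction field. So $K((T))$ is inseparable over that field, and the generic formal fiber at $(T)$ is not geometrically reduced.
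\end{proof}

We will also need a way to pass from an open set and its complement to the whole ring.

\begin{lemma}\label{glue}
Let $P$ be a Tate ring and $z\in P$. If $P/zP$ and all the rings $P\ta{U}/(zU-t^N)$, $N\geq1$, are noetherian, then $P$ is noetherian.
\end{lemma}

\begin{proof}
If not, let $I$ be maximal among the ideals which are not finitely generated. It is prime. It is also closed, since otherwise its closure would be finitely generated and we could perturb the generators into $I$. As $P/zP$ is noetherian, $z\notin I$. So $I/zI$ is an ideal of $P/zP$, and $I=fP+zI$ for a finite tuple $f$ in $I$. By the open mapping theorem we can choose $N$ such that, with $\zeta=z/t^N$, for each $j$ every $g\in I$ can be written
\[
g=f\cdot q+\zeta^jh,\qquad h\in I,\quad|h|\leq|t|^j|g|,\quad|q|\leq c_j|g|.
\]

The element $1-\zeta U$ is a nonzerodivisor on $(P/I)\ta{U}$. So $I\ta{U}/(1-\zeta U)I\ta{U}$ is an ideal of $P\ta{U}/(zU-t^N)$ and is finitely generated. We may perturb its generators into $I[U]$ and enlarge $f$ to contain their coefficients. Then each $h\in I$ is $f\cdot\sum Q_iU^i+(1-\zeta U)\sum H_iU^i$ with $H_i\in I$ and $|Q_i|,|H_i|\leq c|h|$, for a fixed $c$. Comparing coefficients gives
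\[
\zeta^jh=f\cdot\sum_{i\leq j}\zeta^{j-i}Q_i+H_j.
\]
Fix $j$ with $c|t|^j\leq|t|$. The two displays write every $g\in I$ as $f\cdot q'+H_j$, with $|q'|\leq c'|g|$ and $|H_j|\leq|t||g|$. Iterating gives $I=fP$, a contradiction.
\end{proof}

\section{Failure of excellence in dimension three}

Proposition \ref{thin} fails in dimension three. By Osgood's example \cite{Osg}, the image of $(z,v)\mapsto(zv,ze^{tv},z)$ lies in no hypersurface near the origin. We exploit this by adjoining infinitely many square roots, in the spirit of Nagata's examples of singular loci which are not closed \cite{Nag}. The branch divisors will be tangent to Osgood's surface at points tending to the origin.

In Hypothesis \ref{weights}, take $\ell=2$, and let $k_0$ be the field of rational functions over $\Q$ in variables $u_n,\alpha_n,\beta_n$ for $n\geq1$. Put $S=E_0\ta{x,y,z}$, $(x_n,y_n,z_n)=t^n(n,e^{nt},1)$, $\epsilon_n=t^{3n^2}$, and
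\begin{align*}
\phi_n&=y-e^{nt}z-te^{nt}(x-nz)+\alpha_n(x-x_n)^2+\beta_n(y-y_n)^2,\\
H_n&=u_n(z-z_n)^2+\epsilon_n\phi_n.
\end{align*}
Let $A$ be the completion of $S[w_1,w_2,\dots]/(w_n^2-H_n)_n$ for the norm in which the squarefree monomials in the $w_n$ are an orthonormal basis over $S$. The derivations $\partial_{u_n},\partial_{\alpha_n},\partial_{\beta_n}$ of $k_0$ act coefficientwise on $S$. They have norm at most $1$ and tend to $0$ pointwise.

\begin{lemma}\label{basic}
The ring $A$ is strongly noetherian of dimension $3$, and its \'etale algebras are regular. We have $A/(z)\cong K\ta{x,y}$. Every algebra topologically of finite type over $A/(z)$ or over some $A\ta{t^N/z}$ is stably excellent.
\end{lemma}

\begin{proof}
We first check that $A_m=S[w_1,\dots,w_m]\subset A$ is regular, hence smooth over $E_0$. At a closed point of $S$ other than $(x_n,y_n,z_n)$, one of $\partial_{u_n},\partial_{\alpha_n},\partial_{\beta_n}$ sends $H_n$ to a unit, and it kills the other $H_j$. The point $(x_n,y_n,z_n)$ is exceptional for only one $n$, and there $\partial_yH_n=\epsilon_n$. So the equations $w_n^2-H_n$ have a Jacobian matrix of full rank everywhere.

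Modulo $z$, the quotient $H_n/(u_nt^{2n})$ is congruent to $1$ modulo $t$, so it is the square of a unit of the unit ball. This gives $A/(z)\cong K\ta{x,y}$. In $S'=A_{2N}\ta{t^N/z}$, the same is true of $H_n/(u_nz^2)$ for $n>2N$. So $A\ta{U}/(zU-t^N)\cong S'_\gamma$, formed with the $\theta_n$ for $n>2N$ and with $\gamma_n=z$. These identifications persist after adjoining variables, so $A$ is strongly noetherian by Proposition \ref{flat} and Lemma \ref{glue}.

The ring $P=S'_\gamma\ta{T_1,\dots,T_r}$ has a faithfully flat map to the smooth affinoid algebra $S'_\infty\ta{T}$, so it is regular. Let $\Delta$ be the set of continuous $E_0$-derivations of $S'\ta{T}$. Each $D\in\Delta$ preserves $P$, since it multiplies $(z\theta)^\nu$ by $(\sum\nu_n)Dz/z$. By generic smoothness in characteristic $0$, every prime of $S'_\infty\ta{T}$ has $\rk_\Delta$ equal to its height. By Lemma \ref{jac}(2) the same holds in $P$, so $P$ is excellent by Lemmas \ref{jac}(1) and \ref{crit}. The same argument applies to Tate algebras over $K$. Proposition \ref{necessary} now gives the last assertion.

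Let $A'$ be \'etale over $A$. Then $z$ is a nonzerodivisor in $A'$ and $A'/(z)$ is regular, so $A'$ is regular along $V(z)$. Any other maximal ideal survives in one of the regular flat extensions $A'\ta{t^N/z}$. So $A'$ is regular. The same two cases give $\dim A=3$.
\end{proof}

The key point is that every proper analytic subset stays polynomially far from the points $(x_n,y_n,z_n)$.

\begin{lemma}\label{far}
Let $A'$ be \'etale over $A$, and let $B=A'/\fp$ with $\fp$ a nonminimal prime. There are $e\geq0$ and bounded sequences $a_n,b_n,c_n$ in $B$ such that for all large $n$,
\[
z^e=a_n(x-x_n)^2+b_n(y-y_n)^2+c_n(z-z_n)^2.
\]
\end{lemma}

\begin{proof}
Put $\fn=(x,y,z)$. The ring $B/\fn B$ is finite over $K=A/\fn$. So $\gr_\fn B$ is a finite $K[X,Y,Z]$-algebra, and its dimension is at most $\dim B\leq2$. Some nonzero form $G$, of degree $d$ say, therefore maps to zero in it. Lifting the coefficients of $G$ to $A$, we have $G(x,y,z)=G'(x,y,z)$ in $B$ for a form $G'$ of degree $d+1$ over $B$.

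We claim that $g_n=G(n,e^{nt},1)$ has bounded inverse in $K$ for large $n$. The series $g=G(v,e^{tv},1)\in K\ta{v}$ is nonzero, because $e^{tv}$ is transcendental over $E_\infty(v)$. Scale it by a power of $t$ so that $|g|=1$. For large $m$, its reduction $\bar g$ lies in $k_m[v]$ and $\|g-\bar g\|_m<1$. Whenever $n$ is not a root of $\bar g$ we get $\|g(n)^{-1}\|_m=1$, proving the claim.

For bounded sequences in $B$, write $r_n\equiv s_n$ if for large $n$ the difference is a combination of $x-x_n$, $y-y_n$, $z-z_n$ with bounded coefficients. The identity $G(x,y,z)=G'(x,y,z)$ gives $t^{nd}(g_n+O(t^n))\equiv0$. By the claim and the open mapping theorem, there are bounded $h_n$ such that $g_nh_n-1$ is a combination of $x,y,z$ with bounded coefficients. Thus $g_nh_n\equiv1+O(t^n)$. Hence $t^{nd}(1+O(t^n))\equiv0$, and so $z^d\equiv t^{nd}\equiv0$. Taking fourth powers gives the lemma with $e=4d$.
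\end{proof}

\begin{prop}\label{stably}
The ring $A$ is stably excellent.
\end{prop}

\begin{proof}
Let $A'$ be \'etale over $A$, $\fp$ a prime of $A'$, and $B=A'/\fp$. As $A'$ is a regular $\Q$-algebra, it suffices to check that $\fp$ satisfies the condition of Lemma \ref{crit} and that every \'etale map $A'\to A''$ has regular fiber over $\fp$. If $\fp$ is minimal, or if $z$ is zero or a unit in $B$, both follow from Lemma \ref{basic}.

In the remaining case we will construct a set $\Delta$ of continuous derivations $A'\to B$ with $\rk_\Delta\fp\geq\hgt\fp$. Continuous derivations extend uniquely along \'etale maps, and they extend to completed local rings. So Lemma \ref{jac}(1) will give both assertions.

Suppose that the identity of Lemma \ref{far} holds for $n\geq n_0$. Define derivations $S\to B$ by
\begin{equation}\label{der}
\Theta_n=a_n\partial_{\alpha_n}+b_n\partial_{\beta_n}+\epsilon_nc_n\partial_{u_n}\quad(n\geq n_0),\qquad D_x=z^e\partial_x-\sum_{n\geq n_0}(\partial_x\phi_n)\Theta_n,
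\end{equation}
and define $D_y$ likewise. We have $\Theta_nH_n=\epsilon_nz^e$ and $\Theta_nH_j=0$ for $j\neq n$, so $D_x$ and $D_y$ kill $H_n$ for all $n\geq n_0$. Put $w=\prod_{n<n_0}w_n$. The derivations $wD_x$, $wD_y$ and $w_n\Theta_n$ then extend continuously to $A$, hence to $A'$. Let $\Delta$ be the set of these extensions.

Choose a maximal ideal $\fm\supset\fp+(z)$, put $R=\widehat{A'_\fm}$, and let $\fQ$ be a minimal prime of $\fp R$. It does not contain $z$. By Lemma \ref{jac}(2), we must show that $\rk_\Delta\fQ\geq\hgt\fQ$.

In $S/(z^j)$ the element $(z-z_n)^{-2}$ has norm at most $|t|^{-2nj}$. So $\epsilon_n/H_n\to0$ there; note that every $H_n$ is a unit modulo $z$. It follows that $\partial_x$ and $\partial_y$ extend to commuting continuous derivations of $A/(z^j)$, hence of $A'/(z^j)$, and in the limit to $R$. It also follows that the $\Theta_n$ extend to uniformly bounded derivations $A'/(z^j)\to B/(z^j)$ which tend to $0$ pointwise. By uniqueness of extensions, the formulas \eqref{der} for $D_x$ and $D_y$ hold on $A'/(z^j)$.

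Let $g_1,\dots,g_r$ generate $\fQ$, and let $M\subset(R/\fp R)^r$ be spanned by the vectors $(Dg_i)_i$ for $D\in\Delta$. The $w_n$ are units in $R$, and the image of $M$ in the finite Banach module $(B/\fm^j)^r$ is closed. So by \eqref{der} this image contains $(z^e\partial_xg_i)_i$ and $(z^e\partial_yg_i)_i$. As $j$ is arbitrary, $M$ contains these two vectors. Thus $\rk_\Delta\fQ\geq\rk_{\{\partial_x,\partial_y\}}\fQ$.

It remains to identify $R$. The ring $A'/(z)$ is \'etale over $K\ta{x,y}$. By Proposition \ref{flat}, it has a faithfully flat map with dense image to an \'etale $E_\infty\ta{x,y}$-algebra. The primes above $\fm$ in that algebra are maximal by Lemma \ref{dense}(2). So by Lemma \ref{jac}(2), $\fm/(z)$ has height $2$, and rank $2$ with respect to $\partial_x,\partial_y$. Hence $R$ has a regular system of parameters $z,T_1,T_2$ such that $R\partial_x+R\partial_y$ has a basis $\delta_1,\delta_2$ dual to $T_1,T_2$. The bracket $[\delta_1,\delta_2]$ lies in this module and kills both $T_i$, so it is zero. By Taylor's formula \cite[Theorem 30.1]{Mat2}, we get $R=D[[T_1,T_2]]$ with $\delta_i=\partial/\partial T_i$, where $D$ is the common kernel of the $\delta_i$. The ring $D$ is a complete discrete valuation ring with uniformizer $z$, so $\fQ\cap D=0$. By Lemma \ref{formal}, $\fQ$ is not degenerate, which is the inequality we need.
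\end{proof}

\begin{theorem}\label{three}
The ring $A$ is a strongly noetherian, regular, stably excellent $\Q$-algebra of dimension three, and $A\ta{v}$ is not excellent.
\end{theorem}

\begin{proof}
Only the last claim remains. The quotient $B=A\ta{v}/(x-zv,\,y-ze^{tv})$ has the squarefree monomials in the $w_n$ as an orthonormal basis over $E_0\ta{z,v}$. The element $z$ is a nonzerodivisor and $B/(z)=K\ta{v}$, so $B$ is regular along $V(z)$.

In $E_0\ta{z,v}$, the linear part $y-e^{nt}z-te^{nt}(x-nz)$ of $\phi_n$ becomes $z(e^{tv}-e^{nt}-te^{nt}(v-n))$, a multiple of $(v-n)^2$. So $H_n\in(z-z_n,v-n)^2$, and $E_0\ta{z,v}[w_n]/(w_n^2-H_n)$ is singular at $(z-z_n,v-n,w_n)$. As $B$ is faithfully flat over this ring, $B$ has a singular point on $V(z-t^n)$ for every $n$.

Suppose that the singular locus of $B$ were closed, defined by $J$. Then $z$ would be a unit in the Tate ring $B/J$, and hence so would $z-t^n$ for large $n$. This is a contradiction, so $A\ta{v}$ is not J-2.
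\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{Duc} A. Ducros, \emph{Les espaces de Berkovich sont excellents}, Ann. Inst. Fourier 59 (2009); arXiv:0706.0666.

\bibitem{FR} D. Ferrand and M. Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970).

\bibitem{FGK} K. Fujiwara, O. Gabber and F. Kato, \emph{On Hausdorff completions of commutative rings in rigid geometry}, J. Algebra 332 (2011).

\bibitem{FK} K. Fujiwara and F. Kato, \emph{Foundations of rigid geometry I}, European Mathematical Society, 2018.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

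\bibitem{NP} K. S. Kedlaya, \emph{Noetherian properties of Fargues--Fontaine curves}, Int. Math. Res. Not. (2016); arXiv:1410.5160.

\bibitem{BF} K. S. Kedlaya, \emph{On commutative nonarchimedean Banach fields}, arXiv:1602.09004.

\bibitem{KL2} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

\bibitem{KM} K. S. Kedlaya and Y. Mikami, \emph{On the relative Nullstellensatz in nonarchimedean geometry}, arXiv:2503.18183.

\bibitem{Kie} R. Kiehl, \emph{Ausgezeichnete Ringe in der nichtarchimedischen analytischen Geometrie}, J. Reine Angew. Math. 234 (1969).

\bibitem{Kun} E. Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. 98 (1976).

\bibitem{KS} K. Kurano and K. Shimomoto, \emph{Ideal-adic completion of quasi-excellent rings (after Gabber)}, Kyoto J. Math. 61 (2021).

\bibitem{Mat1} H. Matsumura, \emph{Commutative algebra}, second edition, Benjamin/Cummings, 1980.

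\bibitem{Mat2} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Nag} M. Nagata, \emph{On the closedness of singular loci}, Publ. Math. IH\'ES 2 (1959).

\bibitem{Olb} B. Olberding, \emph{A counterpart to Nagata idealization}, arXiv:1204.3962.

\bibitem{Osg} W. F. Osgood, \emph{On functions of several complex variables}, Trans. Amer. Math. Soc. 17 (1916).

\bibitem{Sch} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{Sei} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967).

\bibitem{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Wear} P. Wear, \emph{Properties of extended Robba rings}, arXiv:1709.06221.

\end{thebibliography}

\end{document}
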